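\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\conv}{conv}

\title{On upward point set embeddings of trees:\\ polynomially many points suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{upward} embedding of a directed tree in a point set is a crossing-free straight-line drawing on these points in which every edge points upwards.
It is known that $n$ points in general position are not always enough for a tree with $n$ vertices, and the known upper bounds are exponential, even for caterpillars.
Arseneva, Cano, Kleist, Mchedlidze, Mehrabi, Parada, and Valtr asked whether polynomially many points suffice for caterpillars, and if so, for all directed trees.
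We answer both questions affirmatively.
We also prove that it is NP-complete to decide whether a directed tree with $n$ vertices embeds in a given set of $n$ points in general position.
Earlier hardness results for trees needed either a prescribed vertex or collinear points.
Our hardness proof builds on the staircase arguments that M\"utze and Scheucher developed for L-shaped embeddings.
\end{abstract}

\section{Introduction}

An \emph{upward embedding} of a directed graph in a point set maps the vertices to distinct points of the set so that the edges, drawn as straight segments, do not cross, and the head of every edge lies higher than its tail.
A \emph{directed tree} is a tree whose edges are oriented arbitrarily.
Unless stated otherwise, point sets are finite and in \emph{general position}, i.e., no three points are collinear and no two have the same $y$-coordinate.
We write $f(n)$ for the least $N$ such that every set of $N$ points hosts an upward embedding of every directed tree with $n$ vertices.

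Binucci et al.~\cite{Binucci} showed that $f(n)>n$ for infinitely many~$n$.
On the other hand, every directed tree embeds in every \emph{one-sided convex} set of the same size, i.e., a set in convex position whose highest and lowest point are neighbors on the hull~\cite{Heath,Binucci}.
With the cups-and-caps theorem of Erd\H{o}s and Szekeres~\cite{ES} this gives $f(n)\le\binom{2n-4}{n-2}+1$.
To our knowledge, no subexponential bound on $f(n)$ was known.

More is known for special trees.
Angelini et al.~\cite{Angelini} embedded every oriented path with $k$ sources and sinks in any set of $n2^{k-2}$ points, and Mchedlidze~\cite{Mch} showed that $(n-1)^2+1$ points suffice for all oriented paths.
Arseneva, Cano, Kleist, Mchedlidze, Mehrabi, Parada, and Valtr~\cite{Arseneva} extended the bound $n2^{k-2}$ to caterpillars, where $k$ refers to the central path and may be linear in~$n$.
In their fourth open problem they asked for a polynomial bound for caterpillars, and whether such a bound extends to all directed trees.

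\subsection{Our results}

Our main result answers both parts of this question.

\begin{theorem}
\label{thm:poly}
There is a constant $c$ such that every directed tree with $n$ vertices has an upward embedding in every set of at least $n^c$ points.
\end{theorem}

The constant comes from Ramsey's theorem and is very large.

We then turn to the case of exactly $n$ points.
Arseneva et al.~\cite{Arseneva} proved that embeddability of trees is NP-complete if the position of one vertex is prescribed, and asked whether this assumption can be dropped.
Alegr\'ia et al.~\cite{Alegria} dropped it for point sets with collinear points.
Collinearity is essential there, since their trees have a single source, and such trees embed in every point set in general position~\cite{Angelini}.
We settle the case of general position.

\begin{theorem}
\label{thm:hard}
It is NP-complete to decide whether a directed tree with $n$ vertices has an upward embedding in a given set of $n$ points in general position, even if the tree is a subdivided star.
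\end{theorem}

The proof of Theorem~\ref{thm:hard} starts from the work of M\"utze and Scheucher~\cite{MS} on undirected trees with L-shaped edges, which is based on the following point sets.

\begin{definition}[Staircase~\cite{MS}]
An \emph{$(a_1,\ldots,a_k)$-staircase} consists of $k$ groups of points, called \emph{boxes}, of sizes $a_1,\ldots,a_k$.
Each box lies above and to the left of the next one, while the points within a box rise from left to right.
\end{definition}

Two properties of staircases are relevant here.
First, a box runs against the direction of the staircase, so a line through two of its points has the earlier boxes on one side and the later boxes on the other.
In~\cite{MS} this position of the outside points forces edges that leave a box to cross.
For Theorem~\ref{thm:poly} we use a similar property in the opposite way.
We route a path through monotone sequences of boxes, which we refine recursively.
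The refinement fails only if it produces a box that runs against its sequence, as in a staircase.
But such a box can be entered from one side and left on the other, which is just what is needed to restart the construction inside it.
Second, \emph{blockers} cut a staircase into regions, and the parity of the number of points in a region dictates which parts of the tree lie in it.
This idea, which we take from~\cite{MS}, gives Theorem~\ref{thm:hard}.

\subsection{Related work}

Without directions, $n$ points suffice for every tree, and even for every outerplanar graph~\cite{GMPP}.
Upward embeddability of general digraphs is NP-complete~\cite{Geyer}, but it can be tested in polynomial time for points in convex position~\cite{KMS}.
A staircase already appears in a 14-vertex example for L-shaped embeddings due to Biedl et al.~\cite{Biedl}.

Several other ingredients of our proofs are known.
The way we route a path between two sequences of boxes imitates the spiral drawings of paths on one-sided convex sets~\cite{Binucci,Arseneva}.
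Keeping the largest part of a point set that is cut by edges is the step behind the bounds $n2^{k-2}$ in~\cite{Angelini,Arseneva}, and centroids and angular partitions are standard tools for embedding trees.
Like those in~\cite{Geyer,Arseneva,Alegria}, our reduction is from \textsc{3-Partition}.
We encode the numbers by the same branches as Arseneva et al.~\cite{Arseneva}, who also argue by divisibility, starting at the highest point.
The new feature is that on a slightly modified staircase the argument works for every feasible position of the center of the star.

\subsection{Outline of this paper}

Section~\ref{sec:key} states the two key lemmas we need.
Theorem~\ref{thm:poly} is proved in Section~\ref{sec:poly} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.
Section~\ref{sec:open} lists some remaining questions.

\section{Key lemmas}
\label{sec:key}

For points $a,b$ we write $a<b$ if $a$ is lower than~$b$.
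For sets, $A<B$ means that $a<b$ for all $a\in A$ and $b\in B$.
The words \emph{left} and \emph{right} of a non-horizontal line refer to the $x$-direction.
Let
\[
\sigma(a,b):=\frac{x(a)-x(b)}{y(a)-y(b)} .
\]
For $a<b<c$, the value $\sigma(a,c)$ lies strictly between $\sigma(a,b)$ and $\sigma(b,c)$, and the following four conditions are equivalent: $\sigma(a,b)<\sigma(b,c)$; the point $b$ is left of the line~$ac$; the point $a$ is right of the line~$bc$; the point $c$ is right of the line~$ab$.
We call the triple $(a,b,c)$ \emph{left} if they hold, and \emph{right} otherwise.
Triples are always listed from bottom to top.
Comparing values of $\sigma$ shows that
\begin{equation}
\label{eq:trans}
\text{if $(a,b,c)$ and $(b,c,d)$ are left, then so are $(a,b,d)$ and $(a,c,d)$.}
\end{equation}

The first lemma is the separation property of a staircase box, stated without reference to the vertical direction.

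\begin{lemma}
\label{lem:box}
Let $a<X<c$, and suppose that $(a,x,c)$ is left for all $x\in X$.
If one of $a,c$ is left of a line $\ell$ through two points of~$X$, then the other one is right of~$\ell$.
\end{lemma}

\begin{proof}
Otherwise the entire segment $ac$ is left of~$\ell$.
Then a point $x\in X\cap\ell$ is right of the line~$ac$, a contradiction.
\end{proof}

For the second lemma, a \emph{hook tree} consists of a center~$s$, disjoint directed paths called \emph{hooks}, and an edge directed from $s$ to the last vertex of each hook.
This vertex is the \emph{tip} of the hook, and the edge is its \emph{blocker}.
The \emph{size} of a hook is its number of vertices.
In an upward embedding, a hook is a $y$-monotone curve whose highest point is the tip.

\begin{lemma}
\label{lem:blocker}
In an upward embedding of a hook tree, let $t'<t$ be two tips, and let $\Delta$ be the open triangle bounded by their blockers and the horizontal line through~$t'$.
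Let $V$ be the set of vertices in~$\Delta$, and suppose that no hook with a tip higher than $t'$ meets~$V$.
Then $V$ or $V\cup\{t'\}$ is the vertex set of a union of hooks.
\end{lemma}

\begin{proof}
Consider a hook that meets~$V$.
If its tip is lower than~$t'$, then it meets neither the two blockers nor the horizontal side of~$\Delta$, so it lies in~$\Delta$.
If its tip is~$t'$, then the same holds for the hook without its tip.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}
\label{sec:poly}

We first draw a path between two given points, reserving a set of points around each of its vertices.
The rest of the tree is then embedded recursively in the reserved sets.
In this section a \emph{box} is any non-empty set of points.
The \emph{median} of a box $X$ is its $\lceil|X|/2\rceil$th lowest point.

\subsection{Arcs and ladders}

An \emph{arc} is a sequence of 40 boxes $X_1<\cdots<X_{40}$ such that the triples of points from three distinct boxes are all left or all right.
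A \emph{chord} of the arc is a line through points of two distinct boxes.

We use the same-type lemma of B\'ar\'any and Valtr~\cite{BV}:
for every $m$ there is a $\gamma>0$ such that any disjoint finite sets $A_1,\ldots,A_m$ in the plane, whose union has no three collinear points, have subsets $A_i'\subseteq A_i$ with $|A_i'|\ge\gamma|A_i|$ such that, for all $i<j<k$, all triples in $A_i'\times A_j'\times A_k'$ have the same orientation.

\begin{lemma}
\label{lem:split}
There is a constant $C\ge1$ with the following property.
If $|X|\ge C$, and $p$ is a point with $p<X$ or $X<p$, then $X$ contains an arc with boxes of size at least $|X|/C$ such that $p$ is left of all chords or right of all chords.
\end{lemma}

\begin{proof}
By Ramsey's theorem there is a $K$ such that, whenever the pairs and the triples of a $K$-element set are 2-colored, some 40-element subset is homogeneous for both colorings.
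If $|X|\ge K$, then horizontal lines cut $X$ into $K$ sets of size at least $|X|/(2K)$.
Apply the same-type lemma to these sets and~$\{p\}$, and let $\gamma\le 1$ be its constant.
Color each triple of the resulting $K$ boxes by its orientation, and each pair by its orientation together with~$p$.
A homogeneous family of 40 boxes proves the lemma with $C:=2K/\gamma$.
\end{proof}

We call this \emph{splitting $X$ with respect to~$p$}.
For the rest of the section we fix an integer $\alpha\ge2$ with $2^\alpha\ge3C$.

\begin{definition}[Ladder]
A \emph{ladder} consists of \emph{upper} boxes $X_1,\ldots,X_k$ and \emph{lower} boxes $Y_1,\ldots,Y_l$, where $k,l\ge1$ and
\[
Y_l<\cdots<Y_1<X_1<\cdots<X_k,
\]
such that every triple of points from three distinct boxes, not all upper and not all lower, is left.
A \emph{rung} is a line through an upper and a lower point.
The ladder is a \emph{$(p,q)$-ladder} if the point $p$ is left of all rungs and the point $q$ is right of all rungs.
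\end{definition}

Thus a rung through points of $X_i$ and $Y_j$ has the boxes $X_{i'}$ with $i'<i$ and $Y_{j'}$ with $j'<j$ on its left, and those with $i'>i$ and $j'>j$ on its right.
In this sense the upper boxes rise and the lower boxes fall from left to right.

\subsection{Padded drawings}

A \emph{weighted path} is an oriented path $P=(v_0,\ldots,v_{r+1})$, $r\ge0$, whose inner vertices $v_1,\ldots,v_r$ have positive integer weights $w(v_i)$.
Their sum is the weight~$w(P)$.
The step from $v_i$ to $v_{i+1}$ \emph{ascends} if the edge is directed towards~$v_{i+1}$, and it \emph{descends} otherwise.
A path is \emph{monotone} if all steps ascend or all steps descend.
A \emph{peak} is an inner vertex that is a sink, and a \emph{valley} is an inner vertex that is a source.

\begin{definition}[Padded drawing]
Let $p,q\notin S$.
A \emph{padded drawing of $P$ from $p$ to $q$ in $S$} is an upward embedding of $P$ with $v_0$ at $p$ and $v_{r+1}$ at~$q$, together with a \emph{pad} $N(v)\subseteq S$ for each inner vertex~$v$, such that
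\begin{itemize}[itemsep=0ex,topsep=1mm]
\item $N(v)$ contains the point of~$v$, at least $w(v)^\alpha$ higher points, and at least $w(v)^\alpha$ lower points;
\item $\conv N(v)$ is disjoint from the convex hulls of all other pads and from all edges not incident with~$v$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:monotone}
Let $|X|\ge3w(P)^\alpha$.
If all steps of $P$ ascend and $p<X<q$, or if all steps descend and $q<X<p$, then $P$ has a padded drawing from $p$ to $q$ in the box~$X$.
\end{lemma}

\begin{proof}
We have $\sum_i(2w(v_i)^\alpha+1)\le3w(P)^\alpha$.
Going through $X$ by height from $p$ towards~$q$, take consecutive groups of $2w(v_i)^\alpha+1$ points as pads, and place each vertex at the median of its pad.
Any two objects that have to be disjoint are separated by a horizontal line.
\end{proof}

The next lemma combines padded drawings.
Suppose that some inner vertices of $P$ are \emph{marked}.
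They cut $P$ into subpaths, called \emph{pieces}.
We list the pieces and the marked vertices in their order along~$P$.
An \emph{allocation} in a ladder gives one box to each marked vertex and any number of boxes to each piece.
No box is used twice, and along the list both the upper and the lower boxes are handed out by increasing index.

\begin{lemma}
\label{lem:glue}
Consider an allocation in a $(p,q)$-ladder in which each marked vertex $v$ gets a box of size at least $3w(v)^\alpha$.
Place $v_0$ at~$p$, place $v_{r+1}$ at~$q$, and place each marked vertex at the median of its box.
If each piece has a padded drawing between the points of its ends in the union of its own boxes, then $P$ has a padded drawing from $p$ to $q$ in the union of all boxes.
\end{lemma}

\begin{proof}
Take the union of the drawings, and use the box of each marked vertex as its pad.
Only the disjointness conditions need proof.

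Add $v_0$ at the beginning of the list and $v_{r+1}$ at its end, and cut the list between any two entries.
Let $L$ consist of $p$ and the boxes allocated before the cut, and let $R$ consist of $q$ and the boxes allocated after it.
Distribute the unused boxes so that $L$ contains an initial segment of the upper boxes and an initial segment of the lower boxes, and $R$ contains the rest.
We claim that $\conv L\cap\conv R=\emptyset$.

Let $U$ be the set of upper points in $L$ if there are any, and the set of all upper points otherwise.
Define $D$ in the same way for the lower points.
For a real number~$\tau$, take the line of the form $x-\tau y=\text{const}$ that supports $U$ and has $U$ on its left if $U\subseteq L$, and on its right otherwise.
Do the same for~$D$.
As $D<U$, these two lines come in opposite orders for $\tau\to\infty$ and for $\tau\to-\infty$, so they coincide for some~$\tau$.
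The common line is a rung.
Every box outside $U\cup D$ belongs to $R$ and is right of this rung, because of its larger index.
Hence $L$ is weakly left and $R$ is weakly right of the rung.
The rung contains only two points of $L\cup R$, so the claim follows.

Now consider two objects, each an edge or the hull of a pad, that involve no common vertex of~$P$.
Let $v$ be the last vertex of the earlier object and $v'$ the first vertex of the later one.
If $v$ and $v'$ are inner vertices of the same piece, then both objects belong to the drawing of that piece, and so they are disjoint.
Otherwise the list can be cut between $v$ and~$v'$, and the objects lie in $\conv L$ and $\conv R$, respectively.
Finally, adjacent edges do not overlap, by general position.
\end{proof}

\subsection{Drawing a weighted path}

We say that $p$ \emph{fits} a box if the edge between $v_0$ and $v_1$ points upwards whenever $v_0$ is at $p$ and $v_1$ is in that box.
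For $q$ we use the edge between $v_{r+1}$ and $v_r$ in the same way.
A \emph{frame} $(p,q,X,Y,Z)$ is a ladder with upper boxes $X,\{q\}$ and lower boxes $\{p\},Y,Z$, in this order.
In particular, $Z<Y<p<X<q$.

\begin{lemma}
\label{lem:path}
Let $W\ge0$ be an integer and let $P$ be a weighted path with $w(P)\le W$.
In each of the following situations, $P$ has a padded drawing from $p$ to $q$ whose pads lie in the union of the given boxes other than $\{p\}$ and~$\{q\}$.
\begin{enumerate}[label=(\alph*),itemsep=0.4ex,topsep=1mm]
\item $P$ has an inner vertex, and we are given a $(p,q)$-ladder with 20 upper and 20 lower boxes of size at least~$3W^\alpha$.
The point $p$ fits all upper boxes, and $q$ fits all boxes.
\item $P$ has an inner vertex, and we are given an arc with boxes of size at least~$3W^\alpha$.
One of $p,q$ is left of all chords, the other is right of all chords, and both fit all boxes.
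\item The first and the last step of $P$ ascend, and we are given a frame $(p,q,X,Y,Z)$ with $|X|,|Y|,|Z|\ge3CW^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$W$.
For $W=0$ the path is a single edge, so (a) and (b) are void and (c) holds because $p<q$.
For $W\ge1$ we prove (a), (b), and (c) in this order.

\paragraph{Proof of (a):}
Choose $m$ such that $v_1,\ldots,v_{m-1}$ have total weight at most~$W/2$, and so do $v_{m+1},\ldots,v_r$.
Mark $v_1$, $v_m$, and~$v_r$.
For each of the two subpaths $Q=(v_1,\ldots,v_m)$ and $Q=(v_m,\ldots,v_r)$ we mark up to three more vertices.
If $Q$ has no valley, then it has at most one peak, which we mark.
Otherwise, let $s$ be the first valley of $Q$ and let $t$ be the end of its last ascending step.
We mark $s$, $t$, and the peak of $Q$ before $s$ if there is one, and we call the piece from $s$ to $t$ \emph{hard}.

A hard piece starts and ends with an ascending step and has weight at most $\lfloor W/2\rfloor$.
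All other pieces are monotone.
There are at most nine marked vertices and at most eight pieces between them, at most two of which are hard.

We allocate boxes along~$P$, always taking the free upper or lower box of smallest index.
The vertex $v_1$ gets an upper box.
Any other marked vertex gets an upper box if the step into it ascends, and a lower box otherwise.
The pieces $(v_0,v_1)$ and $(v_r,v_{r+1})$ get no box.
A hard piece gets one upper and two lower boxes.
Any other piece gets one upper box if it ascends, and one lower box if it descends.
This uses fewer than 20 boxes of each kind.
By Lemma~\ref{lem:glue} it remains to draw the pieces.

The first and the last piece are single edges, and they point upwards because $p$ and $q$ fit.
An ascending piece with box $X_i$ starts in a lower box or in an upper box of smaller index, and it ends in an upper box of larger index.
So Lemma~\ref{lem:monotone} applies.
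Descending pieces are symmetric.
A hard piece starts in a lower box that precedes its own two lower boxes, and it ends in an upper box that follows its own upper box.
Its two end points and its three boxes therefore form a frame.
Since $3W^\alpha\ge3C\lfloor W/2\rfloor^\alpha$, statement (c) for $\lfloor W/2\rfloor$ applies.

\paragraph{Proof of (b):}
After a reflection in a vertical line, we may assume that all triples of the arc are left.
After exchanging $p$ with $q$ and reading $P$ backwards if necessary, we may also assume that $p$ is left of all chords.
Then the 20 highest and the 20 lowest boxes form a $(p,q)$-ladder, and (a) applies.

\paragraph{Proof of (c):}
If $P$ is monotone, then we apply Lemma~\ref{lem:monotone} to~$X$, so assume that it is not.
By the definition of a frame, for all $x\in X$ and $y\in Y\cup Z$,
\begin{equation}
\label{eq:frame}
\text{the triples $(p,x,q)$, $(y,p,x)$, and $(y,x,q)$ are left.}
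\end{equation}
In particular, $p$ is left and $q$ is right of the line~$yx$.
Split $X$ with respect to $p$ into $X_1<\cdots<X_{40}$, and let $u$ be the median of~$X_2$.
Split $Y$ with respect to $u$ into $Y_{40}<\cdots<Y_1$.
All these boxes have size at least~$3W^\alpha$.
We distinguish three cases.
In the first and the third, a box runs against its sequence as in a staircase.

\smallskip\noindent
\emph{Case 1: $p$ is left of all chords of the arc in~$X$.}
By \eqref{eq:frame} and Lemma~\ref{lem:box}, the point $q$ is right of all these chords.
As $p<X<q$, both points fit all boxes of the arc, and (b) applies.

\smallskip
In the other two cases $p$ is right of all chords of the arc in~$X$.
So $(p,x,x')$ is left for $x\in X_i$ and $x'\in X_j$ with $i<j$.
By \eqref{eq:trans} and \eqref{eq:frame} it follows that
\begin{equation}
\label{eq:rise}
\text{$(y,x,x')$ is left for all $y\in Y\cup Z$, $x\in X_i$, $x'\in X_j$, $i<j$.}
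\end{equation}

\noindent
\emph{Case 2: $u$ is right of all chords of the arc in~$Y$.}
Let $y'<y$ lie in distinct boxes of this arc, and let $x\in X_i$ with $i\ge3$.
The triple $(y',y,u)$ is left by assumption and $(y,u,x)$ is left by~\eqref{eq:rise}, so $(y',y,x)$ is left by~\eqref{eq:trans}.
Together with \eqref{eq:frame} and \eqref{eq:rise}, this shows that $X_3,\ldots,X_{22}$ and $Y_1,\ldots,Y_{20}$ form a $(p,q)$-ladder.
The point $p$ is below all its upper boxes and $q$ is above all its boxes, so (a) applies.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=0.95,>=stealth,
  bx/.style={draw,minimum width=7mm,minimum height=4mm,inner sep=1pt}]
\node (p) at (-0.8,-0.4) {$p$};
\node (q) at (3.6,2.5) {$q$};
\node[bx] (x1) at (-0.1,0.9) {$X_1$};
\node[bx,label=above:$X_2$] (u) at (0.9,1.4) {$u$};
\node[bx] (x3) at (2.4,2.0) {$X_3$};
\draw[dashed] (0.0,-1.8) -- (1.7,-0.48);
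\node[bx,fill=white] (y) at (0.9,-1.1) {$Y$};
\node[bx,label=right:$Z$] (z) at (2.2,-1.8) {$z$};
\draw[->] (p) -- (x1);
\draw[->] (x1) -- (u);
\draw[->] (y) -- (u);
\draw[->] (z) -- (y);
\draw[->] (z) -- (x3);
\draw[->] (x3) -- (q);
\end{tikzpicture}
\caption{Case~3. The boxes $\{p\},Y,Z$ fall from left to right, while the arc inside $Y$ rises. Its chords (dashed) separate $u$ from~$z$.}
\label{fig:case3}
\end{figure}

\smallskip\noindent
\emph{Case 3: $u$ is left of all chords of the arc in~$Y$.}
Let $z$ be the median of~$Z$; see Figure~\ref{fig:case3}.
By the definition of a frame, $(z,y,u)$ is left for all $y\in Y$.
So $z$ is right of all these chords, by Lemma~\ref{lem:box}.
Moreover, the definition of a frame and \eqref{eq:rise} show that $X_1,X_2,X_3$ and $Y,Z$ form a $(p,q)$-ladder.

Mark the first peak and the last valley of~$P$.
They exist and occur in this order, because $P$ is not monotone and its first and last step ascend.
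Allocate $X_1$ to the first piece, $X_2$ to the peak, $Y$ to the middle piece, $Z$ to the valley, and $X_3$ to the last piece.
This places the peak at $u$ and the valley at~$z$.
The first and the last piece ascend, and Lemma~\ref{lem:monotone} applies to them since $p<X_1<u$ and $z<X_3<q$.
The middle piece starts and ends with a descending step, and $z<Y<u$.
So it is either a single edge that points upwards, or (b) gives a padded drawing of it from $u$ to $z$ in the arc in~$Y$.
Lemma~\ref{lem:glue} finishes the proof.
\end{proof}

\subsection{From paths to trees}

Theorem~\ref{thm:poly} follows from the next lemma, with $c=4\alpha$.

\begin{lemma}
Let $T$ be a directed tree with $n$ vertices and let $\rho$ be any of its vertices.
Let $|S|\ge n^{4\alpha}$, and let $p$ be a point with $p<S$ or $S<p$.
Then $T$ has an upward embedding in $S$ that meets the segment from $p$ to $\rho$ only in~$\rho$.
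\end{lemma}

\begin{proof}
We use induction on~$n$, the case $n=1$ being trivial.
Let $n\ge2$, and let $(v_1,\ldots,v_r)$ be the path in $T$ from $v_1=\rho$ to a centroid, i.e., to a vertex whose removal leaves components with at most $n/2$ vertices.
Removing this path leaves subtrees $T_j$ with $n_j\le n/2$ vertices, each attached to the path by one edge.
Let $J_i$ be the set of indices of the subtrees attached to~$v_i$, and define
\[
w(v_i):=1+2\sum_{j\in J_i}n_j^4 .
\]
The total weight $W$ satisfies $W\le n+2n(n/2)^3\le n^4/2$.
Hence $|S|\ge(2W)^\alpha\ge3CW^\alpha$.

Split $S$ with respect to~$p$, which gives an arc with boxes of size at least~$3W^\alpha$.
Choose an auxiliary point $q>S$, in general position with $S\cup\{p\}$, so far to the left or right that all chords separate it from~$p$.
Extend the path by new end vertices $v_0$ and~$v_{r+1}$, and direct the two new edges so that $p$ and $q$ fit~$S$.
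Lemma~\ref{lem:path}(b) gives a padded drawing of this path from $p$ to $q$ in~$S$.

We now embed the subtrees attached to $v_i$ in the pad~$N(v_i)$.
The number of points of the pad above $v_i$ is at least
\[
w(v_i)^\alpha\ge2^\alpha\sum_{j\in J_i}n_j^{4\alpha}\ge3\sum_{j\in J_i}n_j^{4\alpha}.
\]
The rays from $v_i$ along its two path edges cut the open halfplane above $v_i$ into at most three sectors.
One of them contains at least $\sum_{j\in J_i}n_j^{4\alpha}$ points of the pad.
Sort these points by angle around~$v_i$.
To each $T_j$ that is attached by an edge directed away from~$v_i$, assign its own group $S_j$ of $n_j^{4\alpha}$ consecutive points.
Do the same below $v_i$ for the subtrees attached by an edge directed towards~$v_i$.

By induction, with $v_i$ in the role of~$p$, each $T_j$ has an upward embedding in $S_j$ to which the attaching edge can be added.
This edge points upwards by the choice of~$S_j$.
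The sets $\conv(S_j\cup\{v_i\})$, $j\in J_i$, meet each other and the two path edges at $v_i$ only in~$v_i$.
They lie in $\conv N(v_i)$, so they avoid all other path edges and the hulls of all other pads.
Deleting $v_0$ and $v_{r+1}$ leaves the required embedding.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}
\label{sec:hard}

The problem is in NP, as a given mapping can be checked in polynomial time.
An instance of \textsc{3-Partition} consists of integers $b$ and $a_1,\ldots,a_{3m}$ with $b/4<a_i<b/2$ and $\sum_i a_i=mb$.
It asks for a partition of the $a_i$ into $m$ groups of sum~$b$, which are necessarily triples.
This problem is NP-complete even if the numbers are written in unary~\cite{GJ}.
Multiplying by~4, we may assume that all numbers are even and at least~4.
Put
\[
d:=b+2,\qquad M:=d+mb,\qquad n:=1+M+Md,\qquad H:=n^3 .
\]

\paragraph{The tree:}
Let $T$ be the hook tree with hooks of sizes $a_1,\ldots,a_{3m}$ and $M+1$ further hooks of size~$d$.
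It is a subdivided star with $n$ vertices, and all its hooks have even size at least~4.

\paragraph{The point set:}
Take the $(d,b,\ldots,b)$-staircase with boxes $B_0,B_1,\ldots,B_m$ whose $x$- and $y$-coordinates are $1,\ldots,M$.
Call its points $g_1,\ldots,g_M$ from left to right, and exchange the $y$-coordinates of $g_{d-2}$ and~$g_{d-1}$.
The three highest points are now $g_d$, $g_{d-2}$, $g_{d-1}$, in this order.
Let $t_j$ be the highest point of~$B_j$, which is also its rightmost point.
Add the \emph{bottom points} $o:=(0,-H)$ and $h_j:=(n,j-H)$ for $j=1,\ldots,Md$.
This gives $n$ points with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0ex,topsep=1mm]
\item For every bottom point~$s$ we have $\sigma(s,g_1)<\cdots<\sigma(s,g_M)$.
\item For all bottom points $s<s'$ we have $\sigma(s,g_M)<\sigma(s,s')$.
\item We have $\sigma(o,h_{Md})<\cdots<\sigma(o,h_1)$.
\end{enumerate}
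Indeed, the height difference of $s$ and $g_i$ is within $n$ of~$H$.
So $\sigma(s,g_i)$ differs from $(i-x(s))/H$ by at most $n^2/(H(H-n))<1/(2H)$, which gives~(i).
Properties (ii) and (iii) follow from $\sigma(o,g_M)<1<n/j=\sigma(o,h_j)$ and $\sigma(h_j,g_M)<0=\sigma(h_j,h_k)$.

To obtain general position, replace every point $(x,y)$ by $(x+\varepsilon y^2,y)$, where $\varepsilon:=1/(20H^3)$.
This changes $\sigma(e,e')$ by $\varepsilon(y(e)+y(e'))$, which is at most $1/(10H^2)$ in absolute value.
Distinct values of $\sigma$ differed by at least $1/(4H^2)$, so all strict inequalities between them survive, including (i)--(iii).
Every equality $\sigma(e,e')=\sigma(e,e'')$ is destroyed, since $y(e')\ne y(e'')$.
The resulting set $S$ is therefore in general position, and it can be computed in polynomial time.

\paragraph{From a partition to an embedding:}
Place the center at~$o$.
The angular order of the other points around $o$ is $g_1,\ldots,g_M,h_{Md},\ldots,h_1$.
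Cut this sequence into consecutive groups, one for each hook.
The box $B_0$ is one group, each $B_j$ with $j\ge1$ is cut according to the $j$th triple of the partition, and the points $h_j$ form $M$ groups of size~$d$.
Draw each hook on its group, in order of height.
The groups span cones that share only their apex~$o$.
The highest point of each group is first or last in its angular order, so no hook crosses its own blocker.
Hence we obtain an upward embedding.

\paragraph{From an embedding to a partition:}
Consider an upward embedding of $T$ in~$S$.
The center $s$ has more than $M$ out-neighbors, so it lies at a bottom point.
By (i) and~(ii), the open cone at $s$ spanned by $g_i$ and $g_k$, $i<k$, contains exactly the points $g_{i+1},\ldots,g_{k-1}$.
The highest point $t_0=g_d$ is a tip.

We claim that the hook of $t_0$ contains another point of~$B_0$.
Otherwise the second highest point $g_{d-2}$ is a tip as well.
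Lemma~\ref{lem:blocker} then applies to $t=t_0$ and $t'=g_{d-2}$, with $V=\{g_{d-1}\}$.
It yields a hook of size at most~2, a contradiction.

The blocker of $t_0$ cuts the open horizontal strip between $s$ and $t_0$ into two parts.
The left part contains $B_0\setminus\{t_0\}$, and the right part contains $B_1,\ldots,B_m$.
A hook is $y$-monotone, so it meets at most one of these parts.
Together with the claim, this shows that no hook meets both $B_0$ and $B_1\cup\cdots\cup B_m$.

We now show by induction on $j=1,\ldots,m$ that $t_j$ is a tip and that $B_j$ is the vertex set of a union of hooks.
All points higher than $t_j$ lie in $B_0\cup\cdots\cup B_{j-1}$, and we already know that the hooks meeting these boxes avoid~$B_j$.
Hence $t_j$ is a tip, and Lemma~\ref{lem:blocker} applies to $t=t_{j-1}$ and $t'=t_j$, with $V=B_j\setminus\{t_j\}$.
As $|V|=b-1$ is odd and all hooks have even size, it is $V\cup\{t_j\}=B_j$ that is a union of hooks.

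Since $d>b$, the boxes $B_1,\ldots,B_m$ contain only hooks of sizes~$a_i$.
They have $mb$ points in total, so they contain all of these hooks.
This is the required partition, and Theorem~\ref{thm:hard} is proved.

\section{Open problems}
\label{sec:open}

The true growth of $f(n)$ remains unknown.
We know no superlinear lower bound, and our exponent is far larger than the exponent~2 known for paths~\cite{Mch}.
Is $f(n)=O(n^2)$, or even $f(n)=O(n)$?

The trees in Theorem~\ref{thm:hard} have one vertex of large degree, and we do not know whether the problem stays hard for trees of bounded degree or for caterpillars.
Finally, our results do not decide whether every oriented path with $n$ vertices has an upward embedding in every set of $n$ points~\cite{Binucci,Arseneva}.
Our parity argument needs many blockers that start at a common vertex, and a path does not provide them.

\end{document}
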